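\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,bm,fullpage,enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{pf}{\par\noindent\underline{Proof}: }{ $\blacksquare$\par\medskip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\eu}{eu}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bG{\mathbb{G}}
\def\bH{\mathbb{H}}
\def\bW{\mathbb{W}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fk{\mathfrak{k}}
\def\fo{\mathfrak{o}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\fO{\mathfrak{O}}
\def\ee{\mathbf{e}}
\title{A short proof of the comparison of local spherical characters for unitary groups}
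\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beuzart-Plessis, conjectured by Wei Zhang, which compares local spherical characters on $p$-adic unitary and general linear groups. The constant in the comparison is read off from one explicit pair of matching functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields and a hermitian space $W$ of dimension $n\geqslant 1$ over $E$. Form $V=W\oplus^\perp Ee$ with $(e,e)=1$, and consider the group $G=U(W)\times U(V)$, its diagonal subgroup $H=U(W)$, and $G'=GL_n(E)\times GL_{n+1}(E)$. An irreducible tempered representation $\pi$ of $G$ gives rise to two distributions. The first one,
$$J_\pi(f)=\int_H \tr\big(\pi(h)\pi(f)\big)dh,\qquad f\in C_c^\infty(G),$$
is the local factor in the Ichino-Ikeda conjecture for unitary groups ([II], [Ha]). The second one, $I_{BC(\pi)}$, lives on $G'$ and is built from the Rankin-Selberg and Flicker-Rallis periods of the base change of $\pi$.

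\medskip\noindent The relative trace formulae of Jacquet and Rallis [JR] express unitary periods in terms of $I_{BC(\pi)}$ rather than $J_\pi$. This led Zhang to conjecture that the two distributions agree on matching functions up to an explicit constant [Zh2, Conjecture 4.4]. He settled the split case $E=F\times F$, the supercuspidal case, and the unramified case for large $p$ [Zh2, Theorem 4.6]. All the remaining nonarchimedean cases are covered by the main theorem of [Beu3], which we reprove here with no restriction on $p$, $E/F$, $W$ or $\pi$.

\begin{theo}[Beuzart-Plessis]
Let $\pi$ be an irreducible tempered representation of $G$ with $Hom_H(\pi,\C)\neq0$. Then
$$I_{BC(\pi)}(f')=\kappa(\pi)J_\pi(f)$$
whenever $f$ and $f'$ match, where $\kappa(\pi)$ is the explicit constant of Theorem \ref{main}.
\end{theo}

\noindent Our formula for $\kappa(\pi)$ includes a known correction, by a sign, of the one printed in the preprint [Beu3]. See Remark \ref{sign}.

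\medskip\noindent The two proofs that we know of, [Beu3] and [Beu4], first show by a global argument that the two sides are proportional. They then find the constant by harmonic analysis over the whole tempered spectrum. In [Beu3] this rests on Zhang's truncated local expansion of $I_\Pi$ [Zh2, \S\S 6--8], made uniform in $\Pi$, and on a local relative trace formula whose spectral side has to be disintegrated. The proof in [Beu4], which also treats archimedean fields, rests on an explicit Plancherel formula for $GL_n(F)\backslash GL_n(E)$ and on a comparison of two local trace formulae. It has been adapted to Fourier-Jacobi periods in [BLX].

\medskip\noindent We keep the division into two steps, but we find the constant for one representation at a time, by evaluating both sides on explicit functions. The new ingredient is the function on the unitary side. It is a finite alternating sum of idempotents of small compact open subgroups, indexed by chains of lattices. A single Euler characteristic computation (Lemma \ref{euler}) gives the orbital integrals of its Fourier transform, and also shows that $J_\pi$ takes the value $1$ on it. On $G'$ we use an idempotent on which $I_\Pi$ is a ratio of volumes. The Fourier transforms of the two functions visibly match up to a scalar, and hence so do the functions. No local trace formula, local expansion or nilpotent orbital integral appears, beyond what enters Zhang's results on transfer, which all three proofs quote.

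\medskip\noindent The global step follows [Zh1] and [Beu3], but it becomes lighter by a fuller use of totally definite groups. We need only the simple trace formula with regular support. Singular transfer, archimedean transfer outside the regular set and the classification of discrete series are not used. In exchange we quote the temperedness theorem of Harris and Taylor, where [Beu3] quotes bounds towards the Ramanujan conjecture.

\medskip\noindent Several ideas are borrowed. The alternating sum is a relative variant of the Euler-Poincar\'e functions of Kottwitz [Ko] and of the projectors of Meyer-Solleveld [MS] and Bezrukavnikov-Kazhdan-Varshavsky [BKV]: here the sum is over the building of $H$, while the idempotents live on $U(V)$. The function on $G'$ is inspired by Zhang's admissible functions, and it is evaluated with Howe vectors (see [Ro], [Ba]). The globalization is the Poincar\'e series argument of [BLS] and [SV, \S 16.3].

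\medskip\noindent Section 2 fixes the notation and lists the facts on representations that we quote. Section 3 contains the definitions, the precise statement and the globalization. Section 4 contains the proof.

\section{Preliminaries}

\subsection{Notations and measures}

Let $\fo$, $\fo_E$ be the rings of integers of $F$, $E$, with uniformizers $\varpi$, $\varpi_E$, and let $\fp=\varpi\fo$. Let $\eta$ be the quadratic character of $F^\times$ attached to $E$, and $\eta'$ an extension of it to $E^\times$. We choose a nontrivial character $\psi$ of $F$ and an element $\tau\in E^\times$ with $\overline\tau=-\tau$, and we put
$$\psi_E(z)=\psi\Big(\frac{z+\overline z}{2}\Big),\qquad r=\frac{n(n+1)}2,\qquad d_k=\binom k3 .$$
Groups over $F$ are identified with their groups of points. We embed $GL_{k-1}$ in the upper left corner of $GL_k$. We write $N_k$, $B_k^-$ and $P_k$ for the subgroups of upper unitriangular matrices, of lower triangular matrices, and of matrices with last row $e_k=(0,\dots,0,1)$.

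An orthogonal basis of $V$ ending with $e$ identifies $End_E(V)$ with $M_{n+1}(E)$. Let $A^*$ be the adjoint of $A$, and set
$$\fu=\{X:X^*=-X\},\qquad \fs=\{Y:\overline Y=-Y\},\qquad S=\{s\in GL_{n+1}(E): s\overline s=1\}.$$
The Cayley map $\fc(X)=(1+X)(1-X)^{-1}$ is birational from $\fu$ to $U(V)$ and from $\fs$ to $S$.

We use the unnormalized measures of [Zh2, \S 2]. Thus $F$ and $E$ carry the self-dual measures for $\psi$ and $\psi_E$, the group $N_k$ carries the product measure, and $GL_k$ carries $|\det g|^{-k}\prod dg_{ij}$. On $\fu$ and $\fs$ we take the self-dual measures for the Fourier transform $\widehat\varphi(Y)=\int\varphi(X)\psi(\tr XY)dX$. On a unitary group we take the Haar measure for which $\fc$ has Jacobian $1$ at $0$.

For a character $\xi$ of a compact open subgroup $K$, put $\ee_{K,\xi}=\vol(K)^{-1}\overline\xi\,\mathbf 1_K$ and $\ee_K=\ee_{K,1}$. In a unitary representation, $\ee_{K,\xi}$ acts as the orthogonal projection onto the $\xi$-eigenspace of $K$.

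\subsection{Tempered families and base change}\label{families}

Let $\Temp(G)$ be the tempered dual, with its Fell topology and its Plancherel measure $\mu$. Every $\pi\in\Temp(G)$ is a summand of the member $\pi_1$ of a family
$$\pi_\chi=i_P^G(\delta\otimes\chi),$$
where $\delta$ is a square-integrable representation of a Levi factor $M$ of $P$ and $\chi$ runs over the unitary unramified characters of $M$. Call $\chi$ \emph{regular} if no nontrivial element of $N_G(M)/M$ fixes $\delta\otimes\chi$. By Harish-Chandra's theory (see [Wa]), the regular $\chi$ form a dense open set on which $\pi_\chi$ is irreducible. Moreover, the image in $\Temp(G)$ of a nonempty open set of regular $\chi$ is open and has positive measure.

Such a family, for $G$ or for $GL_k(E)$, can be realized on a fixed prehilbert space, with a fixed action of a maximal compact subgroup. The coefficient $\langle\pi_\chi(g)x,y\rangle$ is then continuous in $\chi$. It is bounded by $C_{x,y}\Xi(g)$ uniformly in $\chi$, where $\Xi$ is Harish-Chandra's function [CHH].

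Local base change $\pi\mapsto BC(\pi)=\Pi_n\boxtimes\Pi_{n+1}$ is defined by the Langlands correspondence of [Mok] and [KMSW]. The representation $BC(\pi)$ is tempered if and only if $\pi$ is, and the central characters $\omega_{\Pi_k}$ are trivial on $F^\times$. All the summands of $\pi_\chi$ have the same base change $\Pi_\chi$. It is induced from a fixed tempered representation, twisted by a unitary unramified character which depends continuously on $\chi$.

\subsection{Distinguished representations}

Let $\Temp_H(G)$ be the set of $\pi\in \Temp(G)$ with $Hom_H(\pi,\C)\ne0$. We quote the following results.

\begin{theo}\label{ggp}
\begin{enumerate}[(i)]
\item {\rm [AGRS]} For irreducible $\pi$, we have $\dim Hom_H(\pi,\C)\leqslant1$.
\item {\rm ([Ha], [SV, Theorems 6.2.1 and 6.4.1]; see also [Beu2])} The function $\Xi$ of $G$ is integrable on $H$. For $\pi\in\Temp(G)$, the form $\alpha(x,y)=\int_H\langle\pi(h)x,y\rangle dh$ is nonzero if and only if $\pi\in\Temp_H(G)$. Moreover $L^2(H\backslash G)\simeq\int^\oplus_{\Temp_H(G)}\pi\,d\mu(\pi)$.
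\item {\rm [Beu1]} The map $BC$ is injective on $\Temp_H(G)$.
\end{enumerate}
\end{theo}

\section{Spherical characters and Zhang's conjecture}

\subsection{Local spherical characters}\label{characters}

The distribution $J_\pi$ was defined in the introduction. Now let $\Pi=\Pi_n\boxtimes\Pi_{n+1}$ be an irreducible tempered representation of $G'$. We realize $\Pi_{n+1}$ in its Whittaker model for $u\mapsto\psi_E(\sum u_{i,i+1})$, and $\Pi_n$ in its Whittaker model for the inverse character. Put $t_k(a)=diag(a^{k-1},\dots,a,1)$ and $t_k=t_k(\tau)$, and define
$$\theta_k(\Phi,\Phi')=\int_{N_{k-1}(E)\backslash GL_{k-1}(E)}\Phi(g)\overline{\Phi'(g)}dg,\qquad
\lambda(\Phi\otimes\Phi')=\int_{N_n(E)\backslash GL_n(E)}\Phi(g)\Phi'(g)dg,$$
$$\beta_k(\Phi)=\int_{N_{k-1}(F)\backslash GL_{k-1}(F)}\Phi(t_kg)\,\eta(\det g)^{k-1}dg .$$
These integrals converge absolutely (see the proof of Lemma \ref{continuity}). The form $\theta=\theta_n\otimes\theta_{n+1}$ is a $G'$-invariant scalar product ([JS], [Ber]), and $\lambda$ is invariant under the diagonal $GL_n(E)$. With $\beta=\beta_n\otimes\beta_{n+1}$, we set
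$$I_\Pi(f')=\sum_\Phi\lambda(\Pi(f')\Phi)\overline{\beta(\Phi)},\qquad f'\in C_c^\infty(G').$$
Here $\Phi$ runs over a $\theta$-orthonormal basis of $\Pi^K$, for any compact open subgroup $K$ under which $f'$ is bi-invariant.

The matrix $t_k(a)$ lies in $GL_{k-1}$. Over either $F$ or $E$, its modulus on $N_{k-1}$ is $|a|^{d_k}$, so that
\begin{equation}\label{scale}
\int_{N_{k-1}\backslash GL_{k-1}}\Psi(t_k(a)g)dg=|a|^{d_k}\int_{N_{k-1}\backslash GL_{k-1}}\Psi(g)dg.
\end{equation}

\subsection{Orbital integrals and transfer}\label{transfer}

A matrix in $M_{n+1}(E)$ is \emph{regular semisimple} if the last basis vector is cyclic both for it and for its transpose. Two regular semisimple elements $x\in U(V)$ and $s\in S$ \emph{correspond} if they are conjugate under $GL_n(E)$, and likewise for $X\in\fu$ and $Y\in\fs$. As $W$ runs over the hermitian spaces of dimension $n$, this is a bijection from the disjoint union of the sets of regular semisimple $U(W)$-orbits in $U(V)$ onto the set of regular semisimple $GL_n(F)$-orbits in $S$. The same holds over a number field [Zh3, Lemma 2.3]. On the groups as on the Lie algebras, the orbital integrals are
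$$O(x,\varphi)=\int_H\varphi(h^{-1}xh)dh,\qquad O(s,\varphi')=\int_{GL_n(F)}\varphi'(h^{-1}sh)\eta(\det h)dh.$$
Let $\Delta(A)$ be the determinant of the matrix with rows $e_{n+1},e_{n+1}A,\dots,e_{n+1}A^n$. The transfer factors are
$$\Omega(s)=\eta'\big(\det(s)^{-\lfloor (n+1)/2\rfloor}\Delta(s)\big),\qquad \omega(Y)=\eta'(\Delta(Y)).$$
Let $\varepsilon\in\{0,1\}$ have the parity of $n$. For $f\in C_c^\infty(G)$ and $f'\in C_c^\infty(G')$, define functions on $U(V)$ and $S$ by
$$\widetilde f(x)=\int_Hf(h,hx)dh,\qquad
\widetilde f'(g\overline g^{-1})=\int_{GL_n(E)}\int_{GL_{n+1}(F)}f'(h,hgh')\,\eta'(\det gh')^\varepsilon dh'dh.$$
The functions $f$ and $f'$ \emph{match} if $O(x,\widetilde f)=\Omega(s)O(s,\widetilde f')$ for all corresponding $x$, $s$. If in addition $O(s,\widetilde f')=0$ for the regular semisimple $s$ which correspond to no element of $U(V)$, we call $f'$ a \emph{pure transfer} of $f$. Similarly, $\varphi\in C_c^\infty(\fu)$ and $\varphi'\in C_c^\infty(\fs)$ match if $O(X,\varphi)=\omega(Y)O(Y,\varphi')$ for all corresponding $X$, $Y$. These definitions make sense at every place of a quadratic extension of number fields.

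\begin{theo}\label{zhang}
\begin{enumerate}[(i)]
\item {\rm [Zh1, Theorem 2.6]} At a finite place, every $f$ has a pure transfer.
\item {\rm [Yu]} In a global situation, at almost every place the characteristic function of the integral points of $G'$ is a pure transfer of that of $G$, if the groups of integral points have volume $1$.
\item {\rm ([Zh1, Theorem 4.17], [Ch])} There is a constant $\nu$ such that $\nu\widehat\varphi$ and $\widehat{\varphi'}$ match whenever $\varphi\in C_c^\infty(\fu)$ and $\varphi'\in C_c^\infty(\fs)$ match.
\end{enumerate}
\end{theo}

\noindent Different values of $\nu$ appear in the literature, so we derive it from its existence. (The same action of the Weil representation on matching pairs is exploited in [Beu5].) We use Tate's normalization of $\epsilon$-factors, and $\det W$ denotes the determinant of a Gram matrix of $W$.

\begin{lem}\label{nu}
We have $\nu^4=1$ and $\nu=\eta(\det W)^n\big(\eta(-1)\epsilon(\frac12,\eta,\psi)\big)^r$.
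\end{lem}

\begin{pf}
Take a matching pair whose orbital integrals are not all zero, such as the pair of Fourier transforms in \S\ref{end}. The Fourier transform $\mathcal F$ satisfies $\mathcal F^4=1$, hence $\nu^4=1$. Let $\mathcal M$ be multiplication by $\psi(q(X))$, where $q(X)=\frac12\tr X^2$. It preserves matching. By [We], $(\mathcal{MF})^3$ is multiplication by the Weil index $\gamma(\fu)$ or $\gamma(\fs)$ of $q$. Thus $\nu^3\gamma(\fu)=\gamma(\fs)$, that is, $\nu=\gamma(\fu)/\gamma(\fs)$.

Let $diag(a_1,\dots,a_{n+1})$ be the Gram matrix of $V$. The diagonal matrices in $\fu$ and in $\fs$ are the same. For $i<j$, the entries $(i,j)$ and $(j,i)$ contribute a hyperbolic plane to $\fs$, and the form $-(a_i/a_j)N_{E/F}$ to $\fu$. The latter has index $\eta(-a_ia_j)\epsilon(\frac12,\eta,\psi)$ (see [JL, \S 1]). It remains to multiply over $i<j$.
\end{pf}

\subsection{Statement of the theorem}\label{statement}

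The following is Zhang's conjecture for unnormalized measures. For its equivalence with the normalized form, see [Zh2, Lemma 4.7].

\begin{theo}\label{main}
Let $\pi\in\Temp_H(G)$ and $\Pi=BC(\pi)$. For all matching $f\in C_c^\infty(G)$ and $f'\in C_c^\infty(G')$, we have $I_\Pi(f')=\kappa(\pi)J_\pi(f)$, where
$$\kappa(\pi)=|\tau|_E^{(d_n+d_{n+1})/2}\,\frac{\nu}{\eta'(-2\tau)^{r}}\,\omega_{\Pi_n}(\tau).$$
\end{theo}

\begin{rem}\label{sign}\rm
The preprint [Beu3] quotes Theorem \ref{zhang}(iii) with $\epsilon(\frac12,\eta,\psi)^r$ in place of $\nu$, and its formula for $\kappa(\pi)$ is ours with the same substitution. That the quoted constant needs a correction is noted in [Beu4, Remark 1], following [Ch]. By Lemma \ref{nu} the discrepancy is the sign $\eta(-1)^r\eta(\det W)^n$. Its product over the places of a number field is $1$, so the global applications are unaffected.
\end{rem}

\noindent The theorem does not depend on the choice of $\tau$. Indeed, replace $\tau$ by $a\tau$ with $a\in F^\times$. By \eqref{scale}, $\beta_k$ is multiplied by $|a|_F^{d_k}\eta(a)^{(k-1)\binom k2}$. Hence $I_\Pi$ is multiplied by $|a|_F^{d_n+d_{n+1}}\eta(a)^r$, and so is $\kappa(\pi)$.

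\subsection{A globalization result}\label{glob}

By weak approximation, we can choose a totally imaginary quadratic extension $\bE$ of a totally real field $\bF$, a place $v$ with $\bE_v/\bF_v\simeq E/F$, and a totally positive definite hermitian space $\bW$ over $\bE$ with $\bW_v\simeq W$. Let $\bH\subset\bG$ and $\bG'$ be the resulting groups over $\bF$, and let $\A$ be the adele ring of $\bF$. The quotients $[\bG]=\bG(\bF)\backslash\bG(\A)$ and $[\bH]$ are compact. We fix a decomposition of $L^2([\bG])$ into irreducible summands $\bm\pi$, and a finite place $u$ which splits in $\bE$.

Suppose that $\bm\pi_u$ is supercuspidal. By [Mok, Theorem 2.5.2] and [KMSW, Theorem 1.7.1], there is a conjugate self-dual cuspidal representation $BC(\bm\pi)$ of $\bG'(\A)$ whose component at every place $w$ is $BC(\bm\pi_w)$. It is regular algebraic, because $\bG(\bF_\infty)$ is compact. Now a conjugate self-dual regular algebraic cuspidal representation of $GL_k$ over a CM field, which is square-integrable at some finite place, is tempered at all finite places [HT, Corollary VII.1.11]. Hence $\bm\pi_v$ is tempered.

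Let $\mathcal D\subset\Temp_H(G)$ be the set of components $\bm\pi_v$ of those $\bm\pi$ which are supercuspidal at $u$ and on which the period $\mathcal P=\int_{[\bH]}$ is nonzero.

\begin{prop}\label{dense}
Let $\mathcal U$ be an open subset of $\Temp(G)$ of positive measure, contained in $\Temp_H(G)$. Then $\mathcal U$ meets $\mathcal D$.
\end{prop}

\begin{pf}
By Theorem \ref{ggp}(ii), $\mathcal U$ meets the support of $L^2(H\backslash G)$. So it suffices to show that $L^2(H\backslash G)$ is weakly contained in $\mathcal D$.

Let $\phi_v\in C_c^\infty(H\backslash G)$ be nonzero and let $C\subset G$ be compact. Complete $\phi_v$ to a nonzero function $\phi=\otimes_w\phi_w\in C_c^\infty(\bH(\A)\backslash\bG(\A))$, with $\phi_u$ in a supercuspidal Bernstein component. This is possible because the supercuspidal representations of $\bG(\bF_u)\simeq GL_n(\bF_u)\times GL_{n+1}(\bF_u)$ are generic, hence distinguished [JPSS]. Put
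$$\Theta(x)=\sum_{\gamma\in\bH(\bF)\backslash\bG(\bF)}\phi(\gamma x).$$
This function is orthogonal to every $\bm\pi$ which is not supercuspidal at $u$. By unfolding, it is also orthogonal to every $\bm\pi$ on which $\mathcal P$ vanishes. So it lies in a representation of $G$ which is a Hilbert sum of members of $\mathcal D$. For $g\in C$,
$$\langle R(g)\Theta,\Theta\rangle=\int_{\bH(\bF)\backslash\bG(\A)}\phi(xg)\sum_\gamma\overline{\phi(\gamma x)}\,dx.$$
Since $[\bH]$ and $\bG(\bF_\infty)$ are compact, the $\gamma$ which contribute lie in a finite set of double cosets modulo $\bH(\bF)$, independent of $g\in C$ and of $\phi_\infty$. If $\phi_\infty$ is supported close enough to the base point, only the trivial double coset remains. On $C$, the coefficient above is then a fixed positive multiple of $\langle R(g)\phi_v,\phi_v\rangle$. This is the required weak containment.
\end{pf}

\section{Proof of Zhang's conjecture}

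Fix $\pi\in\Temp_H(G)$ and $\Pi=BC(\pi)$. Choose a nonzero $\iota\in\fo_E$ with $\overline\iota=-\iota$, and a generator $c$ of the largest fractional ideal on which $\psi$ is trivial. Let $m$ be an integer, which will always be assumed large in terms of $\pi$ and the fixed data. We put
$$\fa=\varpi^m(\fo+\fo\iota),\qquad \tau=c\,\varpi^{-2m}\iota^{-1},\qquad \mathsf v=\vol(\fp^m).$$
This choice of $\tau$ is allowed by \S\ref{statement}. We have $\fa^2\subset\varpi^m\fa$, and $\eta'$ is trivial on $1+\fa$. The lattice $\fa$ is its own dual for the pairing $\psi_E(\tau xy)$, so that $\vol(\fa)=|\tau|_E^{-1/2}$.

We say that $A\in M_{n+1}(E)$ \emph{has integral invariants} if the characteristic polynomials of $A$ and of its upper left $n\times n$ block $A'$ lie in $\fo_E[T]$. This property is invariant under conjugation by $GL_n(E)$.

\subsection{A test function for $I_\Pi$}\label{linear}

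The formula $\psi_\tau(g)=\psi_E(\tau\sum g_{i,i+1})$ defines a character of $N_k(E)$, and also of $K_k=1+M_k(\fa)$. The map $\Phi\mapsto\Phi(t_k\,\cdot)$ carries the models of \S\ref{characters} to the Whittaker models of $\Pi_{n+1}$ for $\psi_\tau$ and of $\Pi_n$ for $\overline\psi_\tau$. In this subsection we work in the latter models. The next lemma is stated for $\psi_\tau$, and holds equally for $\overline\psi_\tau$.

\begin{lem}\label{howe}
There is a vector $\Phi_k\in\Pi_k$ with $\Phi_k(1)=1$ on which $K_k$ acts by $\psi_\tau$. Its restriction to $GL_{k-1}(E)$ is supported in $N_{k-1}(E)K_{k-1}$. Every vector on which $K_k\cap P_k$ acts by $\psi_\tau$ is a multiple of $\Phi_k$.
\end{lem}

\begin{pf}
Fix $\Phi^0$ in the original model, independent of $m$, with $\Phi^0(1)=1$. We have $K_k=(K_k\cap N_k)(K_k\cap B_k^-)$, and $t_k(K_k\cap B_k^-)t_k^{-1}$ shrinks to $1$ as $m$ grows. So for large $m$ the vector $g\mapsto\Phi^0(t_kgt_k^{-1})$ equals $\psi_\tau$ on $K_k$. We let $\Phi_k$ be its image under $\ee_{K_k,\psi_\tau}$.

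Now let $K_k\cap P_k$ act on $\Phi$ by $\psi_\tau$. We show by induction on $j<k$ that, for $g\in GL_j(E)$, $\Phi(g)\neq0$ implies $g\in N_j(E)K_j$. This is trivial for $j=0$. For $j\geqslant1$ and a column $x\in\fa^j$, we have
$$g\begin{pmatrix}1_j&x\\&1\end{pmatrix}=\begin{pmatrix}1_j&gx\\&1\end{pmatrix}g,$$
and evaluating $\Phi$ gives $\psi_E(\tau e_jx)=\psi_E(\tau e_jgx)$. As $\fa$ is self-dual, the row $e_jg-e_j$ has entries in $\fa$. Therefore $g\in P_j(E)K_j=N_j(E)GL_{j-1}(E)K_j$, and the induction hypothesis applies.

Thus $\Phi(1)$ determines the restriction of $\Phi$ to $GL_{k-1}(E)$. This restriction determines $\Phi$, because $\theta_k$ is positive definite.
\end{pf}

\noindent Let $\Lambda$ be the set of $X\in M_{n+1}(\fa)$ such that $X_{ij}\in\varpi^m\fa$ whenever $i\geqslant\max(j,n)$. It contains all products of two elements of $M_{n+1}(\fa)$, so $K^\flat=1+\Lambda$ is a normal subgroup of $K_{n+1}$. Define
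$$f'_m=\ee_{K^\flat\cap K_n,\overline\psi_\tau}\otimes\ee_{K^\flat,\psi_\tau}\in C_c^\infty(G').$$

\begin{prop}\label{propI}
\begin{enumerate}[(i)]
\item $I_\Pi(f'_m)=|\tau|_E^{(d_n+d_{n+1})/2}\,\omega_{\Pi_n}(\tau)\,\mathsf v^{n^2}$.
\item The function $\widetilde f'_m$ is the image under $\fc$ of a function $\varphi'$ supported in $\Lambda\cap\fs$. For regular semisimple $Y\in\fs$, the number $\omega(Y)O(Y,\widehat{\varphi'})$ equals $\eta'(-\tau)^r\mathsf v^{n^2}$ if $\tau^{-1}Y$ has integral invariants, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{pf}
(i) The group $K^\flat\cap K_n$ lies between $K_n\cap P_n$ and $K_n$. By Lemma \ref{howe}, the first factor of $f'_m$ acts as the orthogonal projection onto $\C\Phi_n$. The linear form $\lambda(\Phi_n\otimes\cdot)$ transforms under $K_n$ by $\psi_\tau$. So, without changing $\lambda\circ\Pi(f'_m)$, we may replace the second factor by $\ee_{K_nK^\flat,\psi_\tau}$. The group $K_nK^\flat$ lies between $K_{n+1}\cap P_{n+1}$ and $K_{n+1}$, so this idempotent acts as the projection onto $\C\Phi_{n+1}$. With $\Phi=\Phi_n\otimes\Phi_{n+1}$, we get
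$$I_\Pi(f'_m)=\lambda(\Phi)\overline{\beta(\Phi)}\,\theta(\Phi,\Phi)^{-1}.$$
The image of $K_j$ in $N_j(E)\backslash GL_j(E)$ has volume $\vol(\fa)^{j(j+1)/2}$. By uniqueness of the factorization in $N_jB_j^-$, the set $N_j(E)K_j$ meets $GL_j(F)$ in $N_j(F)(1+M_j(\fp^m))$, whose image in $N_j(F)\backslash GL_j(F)$ has volume $\mathsf v^{j(j+1)/2}$. Also $\psi_\tau$ is trivial on matrices over $F$. Passing back to the original models by \eqref{scale}, and using $t_{n+1}=\tau t_n$ in $GL_n(E)$, we find
$$\lambda(\Phi)=\omega_{\Pi_n}(\tau)|\tau|_E^{-d_{n+1}}\vol(\fa)^r,\qquad\beta(\Phi)=\mathsf v^{n^2},\qquad\theta(\Phi,\Phi)=|\tau|_E^{-d_n-d_{n+1}}\vol(\fa)^{n^2}.$$
This gives (i), since $n^2-r=d_{n+1}-d_n$.

\medskip\noindent (ii) We have $\int_{GL_n(E)}f'_m(h,hg)dh=\ee_{K^\flat,\psi_\tau}(g)$. Write $\Lambda=\Lambda^+\oplus\Lambda^-$, with $\Lambda^+\subset M_{n+1}(F)$ and $\Lambda^-\subset\fs$. Then $\vol(K^\flat)=\vol(\Lambda^+)\vol(\Lambda^-)$. Each $g\in K^\flat$ is uniquely a product $(1+X)h$ with $X\in\Lambda^-$ and $h\in1+\Lambda^+$, and then $g\overline g^{-1}=\fc(X)$. This gives the first assertion, with
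$$\varphi'(X)=\vol(\Lambda^-)^{-1}\,\psi\Big(-\tau\sum X_{i,i+1}\Big)\mathbf 1_{\Lambda^-}(X).$$
For a commutative ring $R$, let $\mathcal T(R)\subset M_{n+1}(R)$ consist of the matrices with entries $1$ on the subdiagonal, arbitrary entries $(i,j)$ for $j\geqslant\max(i,n)$, and zeros elsewhere. By self-duality of $\fa$, the function $Z\mapsto\widehat{\varphi'}(\tau Z)$ on $M_{n+1}(F)$ is the characteristic function of
$$\mathcal T_m=\{Z\in M_{n+1}(\fo): Z\bmod\fp^m\in\mathcal T(\fo/\fp^m)\}.$$
We have $\Delta=(-1)^r$ on $\mathcal T(R)$. Moreover, conjugation defines a bijection
\begin{equation}\label{slice}
GL_n(R)\times\mathcal T(R)\simeq\{Z\in M_{n+1}(R):\Delta(Z)\in R^\times\}.
\end{equation}
Indeed, $\Delta(Z)$ is a unit exactly when the lower left $1\times n$ block of $Z$ is a cyclic row vector for $Z'$. In that case a unique change of basis turns $Z'$ into a companion matrix and this row into $e_n$.

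For $Z\in\mathcal T(R)$, the last column of $Z'$ lists, up to sign, the coefficients of the characteristic polynomial of $Z'$. Given $Z'$, expansion along the last column of $Z$ shows that this column and the coefficients of the characteristic polynomial of $Z$ are related by a triangular affine substitution with diagonal entries $\pm1$. Hence $Z\in\mathcal T(F)$ has integral invariants if and only if $Z\in\mathcal T(\fo)$.

The product $\omega(Y)O(Y,\widehat{\varphi'})$ depends only on the orbit of $Y$. So by \eqref{slice} we may assume $Y=\tau Z$ with $Z\in\mathcal T(F)$, and then $\omega(Y)=\eta'(-\tau)^r$. If $Z$ does not have integral invariants, its orbit misses $\mathcal T_m$. Otherwise $Z\in\mathcal T(\fo)$. If $h^{-1}Zh\in\mathcal T_m$, then \eqref{slice} over $\fo$ and $F$ gives $h\in GL_n(\fo)$, and \eqref{slice} over $\fo/\fp^m$ gives $h\in1+M_n(\fp^m)$. The converse is clear. Thus $O(Y,\widehat{\varphi'})=\mathsf v^{n^2}$.
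\end{pf}

\subsection{A test function for $J_\pi$}\label{unitary}

Let $\mathcal L$ be the set of $\fo_E$-lattices $L\subset V$ such that $e\in L\subset L^\vee$, where $L^\vee$ is the hermitian dual. Each of them splits as $(L\cap W)\oplus\fo_Ee$. Call $L\in\mathcal L$ a \emph{vertex} if $\varpi_EL^\vee\subset L$. Vertices exist, as one sees by rescaling an orthogonal basis. A member of $\mathcal L$ which contains a vertex is a vertex. Let $\Sigma$ be the set of chains of vertices $\sigma=(L_0\subsetneq\dots\subsetneq L_d)$, with $d\geqslant0$. We put $|\sigma|=d$ and
$$\fA_\sigma=\{A\in End_E(V): AL_i\subset L_i\text{ and }A^*L_i\subset L_i\text{ for all }i\}.$$
This order is the stabilizer of the lattice chain formed by the multiples of the $L_i$ and of the $L_i^\vee$.

The group $H$ acts on $\Sigma$ with compact open stabilizers $H_\sigma$, and with finitely many orbits. Indeed, for $L$ a vertex, the Gram matrices of $L\cap W$ lie in a fixed compact set of invertible hermitian matrices, and the $GL_n(\fo_E)$-orbits of such matrices are open. So there are finitely many orbits of vertices, and only finitely many chains start at a given vertex.

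\begin{lem}\label{euler}
Let $\fO\subset End_E(V)$ be a unital $\fo_E$-subalgebra stable under $*$. Assume that $\fO e$ spans $V$ and that $(\fO e,e)\subset\fo_E$. Then the set of $\sigma\in\Sigma$ with $\fO\subset\fA_\sigma$ is finite, and
$$\sum_{\sigma:\ \fO\subset\fA_\sigma}(-1)^{|\sigma|}=1.$$
\end{lem}

\begin{pf}
For a finite poset $\mathcal Q$, let $\eu(\mathcal Q)$ be the Euler characteristic of its complex of chains. Take for $\mathcal Q$ the set of $\fO$-stable members of $\mathcal L$. By assumption $\fO e$ belongs to $\mathcal Q$, and it is the least element. So $\mathcal Q$ is finite, its members lying between $\fO e$ and $(\fO e)^\vee$, and $\eu(\mathcal Q)=1$. The chains with least element $L$ contribute $1-\eu(\mathcal Q_{>L})$ to $\eu(\mathcal Q)$. The sum in the statement is the total contribution of the vertices. It therefore suffices to show that $\mathcal Q_{>L}$ is contractible when $L$ is not a vertex.

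In that case the finite module $(\varpi_EL^\vee+L)/L$ is nonzero, so it has nonzero $\varpi_E$-torsion. This means that the $\fO$-stable lattice $D=\varpi_E^{-1}L\cap\varpi_EL^\vee$ is not contained in $L$. For $L'\in\mathcal Q_{>L}$, consider
$$L'\ \supset\ L'\cap\varpi_E^{-1}L\ \subset\ (L'\cap\varpi_E^{-1}L)+D\ \supset\ L+D.$$
These four lattices are $\fO$-stable and strictly contain $L$. They lie in $\mathcal L$ because $(\varpi_E^{-1}L,D)\subset\fo_E$. So they define four order-preserving maps from the nonempty poset $\mathcal Q_{>L}$ to itself. Comparable order-preserving maps are homotopic [Qu, \S 1.3], hence the identity is homotopic to a constant.
\end{pf}

\noindent Let $\fB_\sigma$ be the lattice dual to $\tau\fA_\sigma$ for the pairing $\psi_E(\tr AB)$. It is an $\fA_\sigma$-bimodule. Let $\fk_\sigma\subset\fu$ be its image under the orthogonal projection $B\mapsto(B-B^*)/2$. The dual of $\fk_\sigma$ in $\fu$ is then $\fu\cap\tau\fA_\sigma$.

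The lattice $\fk_\sigma$ is $\varpi^{2m}$ times a lattice independent of $m$, and $\fc$ is an analytic chart of $U(V)$ at $1$. So for large $m$ the set
$$K_\sigma=\fc(\fk_\sigma)$$
is a compact open subgroup of $U(V)$, and $\fc:\fk_\sigma\to K_\sigma$ is a measure-preserving bijection. This holds for all $\sigma$ at once, since the construction is $H$-equivariant and $H\backslash\Sigma$ is finite. Choosing representatives of the orbits, we define
$$f_m=\sum_{\sigma\in H\backslash\Sigma}\frac{(-1)^{|\sigma|}}{\vol(H_\sigma)}\ \ee_{K_\sigma\cap U(W)}\otimes\ee_{K_\sigma}\in C_c^\infty(G).$$

\begin{lem}\label{product}
Let $o,\sigma,\rho\in\Sigma$ satisfy $\fA_o\cap\fA_\sigma\subset\fA_\rho$. Then $K_\rho\subset K_\sigma K_o$. In particular, for fixed $o$, the set $K_\sigma K_o$ depends only on $\fA_o\cap\fA_\sigma$.
\end{lem}

\begin{pf}
By duality, $\fB_\rho\subset\fB_\sigma+\fB_o$. Any two lattice chains are split by a common basis, since two facets of the building of $GL(V)$ lie in an apartment. Take such a basis for $o$ and $\sigma$. The integral diagonal matrices lie in $\fA_o\cap\fA_\sigma$, hence in $\fA_\rho$. So each of the three bimodules is a direct sum of fractional ideals, one in each matrix entry. Fractional ideals are totally ordered, and therefore $\fB_\rho=(\fB_\rho\cap\fB_\sigma)+(\fB_\rho\cap\fB_o)$. Projecting to $\fu$ gives
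$$\fk_\rho=(\fk_\rho\cap\fk_\sigma)+(\fk_\rho\cap\fk_o).$$
For compact open subgroups $A$, $B$ of $\fu$ or of $U(V)$, we have $\vol(AB)=\vol(A)\vol(B)/\vol(A\cap B)$. Since $\fc$ preserves intersections and volumes, the closed subset $(K_\rho\cap K_\sigma)(K_\rho\cap K_o)$ of $K_\rho$ has full volume. So it equals $K_\rho$.
\end{pf}

\begin{prop}\label{propJ}
\begin{enumerate}[(i)]
\item $J_\pi(f_m)=1$.
\item The function $\widetilde f_m$ is the image under $\fc$ of a function $\varphi\in C_c^\infty(\fu)$. For regular semisimple $X\in\fu$, the number $O(X,\widehat\varphi)$ equals $1$ if $\tau^{-1}X$ has integral invariants, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{pf}
(i) Fix $o\in\Sigma$, $\ell\in Hom_H(\pi,\C)$ and $x\in\pi$ with $\ell(x)=1$. For large $m$, the group $1\times K_o$ fixes $x$. By multiplicity one, $\alpha(y,z)$ is a constant multiple of $\ell(y)\overline{\ell(z)}$. Hence, if $K\subset G$ is a compact open subgroup and $b$ runs over an orthonormal basis of $\pi^K$,
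$$J_\pi(\ee_K)=\sum_b\alpha(b,b)=\sum_b\ell(b)\alpha(x,b)=\int_H\ell\big(\pi(\ee_K)\pi(h)x\big)dh,$$
and the integral converges absolutely. Take $K=(K_\sigma\cap U(W))\times K_\sigma$, and let $p_\sigma$ denote averaging over $1\times K_\sigma$. As $\ell$ is $H$-invariant, the integrand equals $\ell(p_\sigma\pi(h)x)=\ell(p_{h^{-1}\sigma}x)$. We obtain the absolutely convergent sum
$$J_\pi(f_m)=\sum_{\sigma\in\Sigma}(-1)^{|\sigma|}\ell(p_\sigma x).$$

The vector $p_\sigma x$ is the average of $\pi(1,g)x$ over $g\in K_\sigma K_o$. By Lemma \ref{product}, it depends only on the order $\fA_o\cap\fA_\sigma$. For each order $\fO$ of this form, let $a(\fO)$ be the sum of the signs $(-1)^{|\sigma|}$ over the $\sigma$ with $\fA_o\cap\fA_\sigma=\fO$. Lemma \ref{euler} applies to $\fO$. It shows that this sum is finite and that
$$\sum_{\fO'\supset\fO}a(\fO')=1.$$
Thus $a(\fA_o)=1$ and, by induction on the index of $\fO$ in $\fA_o$, all the other $a(\fO)$ vanish. Therefore $J_\pi(f_m)=\ell(p_ox)=1$.

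\medskip\noindent (ii) The map $f\mapsto\widetilde f$ sends $\ee_{K_\sigma\cap U(W)}\otimes\ee_{K_\sigma}$ to $\ee_{K_\sigma}$. This is the image under $\fc$ of $\vol(\fk_\sigma)^{-1}\mathbf 1_{\fk_\sigma}$, whose Fourier transform is the characteristic function of $\fu\cap\tau\fA_\sigma$. Writing $A=\tau^{-1}X$, we get
$$O(X,\widehat\varphi)=\sum_{\sigma\in\Sigma:\ A\in\fA_\sigma}(-1)^{|\sigma|}.$$
If this sum is nonempty, then $A$ preserves a lattice $(L\cap W)\oplus\fo_Ee$, so it has integral invariants. Conversely, suppose that $A$ has integral invariants. Cramer's rule gives
$$\sum_{i\geqslant0}(A^ie,e)T^i=\frac{\det(1-TA')}{\det(1-TA)}\in\fo_E[[T]].$$
As $A^*=A$ and $e$ is cyclic for $A$, Lemma \ref{euler} applies to $\fO=\fo_E[A]$, and the sum equals $1$.
\end{pf}

\subsection{Weak comparison}

\begin{lem}\label{continuity}
For a family as in \S\ref{families}, the numbers $J_{\pi_\chi}(f)$ and $I_{\Pi_\chi}(f')$ are continuous in $\chi$.
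\end{lem}

\begin{pf}
For $J_{\pi_\chi}$ this is dominated convergence, since $\Xi$ is integrable on $H$.

Now consider one factor $\Pi_{k,\chi}$ of $\Pi_\chi$, realized on a fixed space. Jacquet's integral provides nonzero Whittaker functionals $j_\chi$, for the character of \S\ref{characters}, such that $j_\chi(x)$ is continuous in $\chi$ for each $x$ [CS]. Fix $x$, and put $y=\Pi_{k,\chi}(a)x$ for $a$ diagonal. Since $x$ is smooth, $j_\chi(y)$ vanishes outside a cone $|a_i/a_{i+1}|_E\leqslant C$ independent of $\chi$.

Take one of the groups $K=t_kK_kt_k^{-1}$ of \S\ref{linear}, with the character $\xi$ obtained from $\psi_\tau^{\pm1}$, which agrees with the Whittaker character on $K\cap N_k$. We can choose it so that $K\cap B_k^-$ fixes $y$ for all $a$ in the cone and all $\chi$. Since $K=(K\cap N_k)(K\cap B_k^-)$, we then have $j_\chi(y)=j_\chi(\Pi_{k,\chi}(\ee_{K,\xi})y)$. The orthogonal projections $\Pi_{k,\chi}(\ee_{K,\xi})$ have their images in a fixed finite-dimensional space, on which the $j_\chi$ are uniformly bounded. So $|j_\chi(y)|\ll\sum_b|\langle y,b\rangle|$, where $b$ runs over an orthonormal basis of that space. Hence, on the cone and uniformly in $\chi$,
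$$|j_\chi(y)|\ll\Xi(a)\ll\prod_{i<j}|a_i/a_j|_E^{1/2}\,\Big(1+\max_i\big|\log|a_i|_E\big|\Big)^d$$
for some $d$.

By the Iwasawa decomposition, each of the integrals $\theta_k$, $\beta_k$, $\lambda$ is now dominated by the integral of $|\det a|_E^{1/2}$, times a power of the logarithmic factor, over a region $|a_1|\ll|a_2|\ll\dots\ll1$ of a diagonal torus. This integral converges. So the three forms, evaluated on fixed vectors, are continuous in $\chi$. In particular $\theta$ is the fixed scalar product multiplied by a continuous positive function. The continuity of the finite sum $I_{\Pi_\chi}(f')$ follows.
\end{pf}

\begin{prop}\label{weak}
Let $\pi\in\Temp_H(G)$, and let $(f_1,f_1')$ and $(f_2,f'_2)$ be matching pairs. Then
\begin{equation}\label{cross}
J_\pi(f_1)I_{BC(\pi)}(f'_2)=J_\pi(f_2)I_{BC(\pi)}(f'_1).
\end{equation}
\end{prop}

\begin{pf}
We first reduce to the case $\pi\in\mathcal D$. Embed $\pi$ in the member $\pi_1$ of a family. By Theorem \ref{ggp}(ii) and (iii), $J_{\pi_1}$ is a positive multiple of $J_\pi\neq0$. By continuity, $\pi_\chi\in\Temp_H(G)$ for all regular $\chi$ near $1$. Proposition \ref{dense} then gives a sequence $\chi_i\to1$ with $\pi_{\chi_i}\in\mathcal D$. By Lemma \ref{continuity}, the identity \eqref{cross} for the $\pi_{\chi_i}$ implies it for $\pi$.

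So let $\pi=\bm\pi_v$, where $\bm\pi_u$ is supercuspidal and $\mathcal P(\phi)\neq0$ for some smooth $\phi\in\bm\pi$. Changing $\psi$ or $\tau$ only rescales the measures and $I_{BC(\pi)}$, which does not affect \eqref{cross}. We may thus assume that they come from global data. The character $\eta'$ comes from a global one as well: two choices of $\eta'$ differ by a character of the compact subgroup $E^\times/F^\times$ of $\A_\bE^\times/\bE^\times\A^\times$, and such a character extends. At each place $w\neq v$ we now choose a function $f_w$ and a pure transfer $f'_w$.

\begin{itemize}
\item If $w\neq u$ is finite, $f_w$ is the idempotent of a compact open subgroup fixing $\phi$, and $f'_w$ is given by Theorem \ref{zhang}. At almost all $w$ these are the units of the spherical Hecke algebras.
\item We let $f_u$ be the projection of such an idempotent to the Bernstein component of $\bm\pi_u$. At a split place we have $\bG'(\bF_w)\simeq\bG(\bF_w)^2$, and $\varphi_1\otimes\varphi_2$ matches $\varphi_1*\varphi_2^\vee$ up to a fixed nonzero scalar, where $\varphi_2^\vee(g)=\varphi_2(g^{-1})$ [Zh1, Proposition 2.5]. So we take for $f'_u$ a multiple of the cuspidal function $f_u\otimes f_u^\vee$.
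\item If $w$ is archimedean, $f_w$ is a smooth function with compact support above the regular semisimple set, acting as the identity on the finite-dimensional representation $\bm\pi_w$. It exists because no nonzero coefficient of $\bm\pi_w$ vanishes on a dense set. The regular semisimple parts of $\bG(\bF_w)$ and $\bG'(\bF_w)$ are principal bundles over their spaces of orbits, and the first base is open in the second. A partition of unity therefore gives $f'_w$, again with compact regular semisimple support.
\end{itemize}

Let $(f,f')$ be any matching pair at $v$, and put $\mathbf f=f\otimes\bigotimes_{w\neq v}f_w$ and $\mathbf f'=f'\otimes\bigotimes_{w\neq v}f'_w$. We apply the simple Jacquet-Rallis trace formulae [Zh1, \S\S 2.2--2.3]. That is, we integrate the kernel of $\mathbf f$ over $[\bH]\times[\bH]$, and the kernel of $\mathbf f'$, which is cuspidal, against the global Rankin-Selberg and Flicker-Rallis periods. By the support condition at infinity, the two integrals unfold to finite sums of products of local orbital integrals, indexed by rational regular semisimple orbits.

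An orbit which contributes for $\mathbf f'$ comes from a hermitian space isomorphic to $\bW$ at every $w\neq v$. By the product formula for determinants and the Hasse principle, this space is $\bW$. The transfer factors of a rational orbit have product $1$, so the two geometric sides agree. We obtain an identity of absolutely convergent sums
$$\sum_{\bm\pi'}J_{\bm\pi'}(\mathbf f)=C\sum_{\bm\Pi'}I_{\bm\Pi'}(\mathbf f'),$$
where $C\neq0$ depends only on the measures. Here $J_{\bm\pi'}(\mathbf f)=\sum_b\mathcal P(\bm\pi'(\mathbf f)b)\overline{\mathcal P(b)}$, with $b$ running over an orthonormal basis of $\bm\pi'$. On the right, $\bm\Pi'$ is cuspidal with central character trivial on $\A^\times\times\A^\times$, and $I_{\bm\Pi'}$ is formed in the same way from the two periods on $\bG'$.

At almost all split places we may replace the units by an arbitrary spherical function on $\bG'$ and its base change, since these match. By linear independence of characters, the identity persists when both sums are restricted to the Hecke eigenvalues of $BC(\bm\pi)$ at these places (as in [Zh1, Proposition 2.10]). A cuspidal representation of $GL_k(\A_\bE)$ is determined by its components at almost all split places [Ra]. Every $\bm\pi'$ which contributes is supercuspidal at $u$, so it has a cuspidal base change. Therefore
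\begin{equation}\label{packet}
\sum_{BC(\bm\pi')=BC(\bm\pi)}J_{\bm\pi'}(\mathbf f)=C\,I_{BC(\bm\pi)}(\mathbf f').
\end{equation}

The distribution $I_{BC(\bm\pi)}$ is a constant times the product of the normalized local spherical characters [Zh2, Proposition 3.6]. So the right side of \eqref{packet} is $C_2I_{BC(\pi)}(f')$, with $C_2$ independent of $f'$. If $\bm\pi'$ contributes on the left, then $\bm\pi'_v$ is distinguished, so $\bm\pi'_v\simeq\pi$ by Theorem \ref{ggp}(iii). By multiplicity one at $v$, the left side is $C_1J_\pi(f)$, with $C_1$ independent of $f$.

It remains to see that $C_1\neq0$. Take for $f$ the idempotent of a compact open subgroup fixing $\phi$. Every $\bm\pi'$ in \eqref{packet} has $\bm\pi'_\infty\simeq\bm\pi_\infty$, because the $L$-packets of a compact real group are singletons. Hence each $\bm\pi'(\mathbf f)$ is an orthogonal projection, and all the terms on the left are nonnegative. The term of $\bm\pi$ is positive, as $\bm\pi(\mathbf f)\phi=\phi$. Thus $C_1\neq0$, and $J_\pi(f)=C_1^{-1}C_2\,I_{BC(\pi)}(f')$ for all matching pairs. This implies \eqref{cross}.
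\end{pf}

\subsection{Proof of Theorem \ref{main}}\label{end}

By Propositions \ref{propI}(ii) and \ref{propJ}(ii), the functions $\eta'(-\tau)^r\mathsf v^{n^2}\widehat\varphi$ and $\widehat{\varphi'}$ match. Applying Theorem \ref{zhang}(iii) three times and using $\nu^4=1$, we find that $\nu^{-1}\eta'(-\tau)^r\mathsf v^{n^2}\varphi$ and $\varphi'$ match.

We now pass to the groups. The Cayley map is equivariant and respects the correspondence of orbits. Its image consists of the elements without eigenvalue $-1$, and the orbital integrals of $\widetilde f_m$ and $\widetilde f'_m$ vanish outside this image. The polynomials $(1+T)^i(1-T)^{n-i}$, for $0\leqslant i\leqslant n$, have determinant $2^r$ in the basis $(T^i)$, because their matrix is the $n$-th symmetric power of a $2\times2$ matrix of determinant $2$. Hence
$$\Delta(\fc(Y))=2^r\det(1-Y)^{-n}\Delta(Y).$$
If the orbit of $Y$ meets the support of $\varphi'$, then $\det(1\pm Y)\in1+\fa$, and so $\Omega(\fc(Y))=\eta(2)^r\omega(Y)$. It follows that
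$$\nu^{-1}\eta'(-2\tau)^r\,\mathsf v^{n^2}f_m\quad\text{and}\quad f'_m\quad\text{match}.$$

Apply Proposition \ref{weak} to this pair and to an arbitrary matching pair $(f,f')$. By Propositions \ref{propJ}(i) and \ref{propI}(i), we get
$$\nu^{-1}\eta'(-2\tau)^r\,\mathsf v^{n^2}\,I_\Pi(f')=|\tau|_E^{(d_n+d_{n+1})/2}\,\omega_{\Pi_n}(\tau)\,\mathsf v^{n^2}\,J_\pi(f).$$
This is the identity $I_\Pi(f')=\kappa(\pi)J_\pi(f)$. $\blacksquare$

\bigskip
\noindent\textbf{Bibliography}
\medskip

{\small\parindent0pt\parskip2pt

[AGRS] A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann: {\it Multiplicity one theorems}, Ann. of Math. 172 (2010)

[Ba] E. M. Baruch: {\it Bessel functions for $GL(n)$ over a $p$-adic field}, in Automorphic representations, $L$-functions and applications, de Gruyter, 2005

[Ber] J. Bernstein: {\it $P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$}, Lecture Notes in Math. 1041, 1984

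[Beu1] R. Beuzart-Plessis: {\it La conjecture locale de Gross-Prasad pour les repr\'esentations temp\'er\'ees des groupes unitaires}, M\'em. Soc. Math. Fr. 149 (2016)

[Beu2] R. Beuzart-Plessis: {\it A local trace formula for the Gan-Gross-Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020)

[Beu3] R. Beuzart-Plessis: {\it Comparison of local spherical characters and the Ichino-Ikeda conjecture for unitary groups}, arXiv:1602.06538; published, with ``relative'' for ``spherical'', in J. Inst. Math. Jussieu

[Beu4] R. Beuzart-Plessis: {\it Plancherel formula for $GL_n(F)\backslash GL_n(E)$ and applications to the Ichino-Ikeda and formal degree conjectures for unitary groups}, Invent. Math. 225 (2021); arXiv:1812.00047

[Beu5] R. Beuzart-Plessis: {\it A new proof of the Jacquet-Rallis fundamental lemma}, Duke Math. J. 170 (2021)

[BKV] R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky: {\it On the depth $r$ Bernstein projector}, Selecta Math. 22 (2016)

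[BLX] P. Boisseau, W. Lu, H. Xue: {\it The global Gan-Gross-Prasad conjecture for Fourier-Jacobi periods on unitary groups II}, arXiv:2601.01727

[BLS] M. Burger, J.-S. Li, P. Sarnak: {\it Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. 26 (1992)

[CS] W. Casselman, J. Shalika: {\it The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980)

[Ch] P.-H. Chaudouard: {\it On relative trace formulae: the case of Jacquet-Rallis}, Acta Math. Vietnam. 44 (2019)

[CHH] M. Cowling, U. Haagerup, R. Howe: {\it Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988)

[Ha] R. N. Harris: {\it The refined Gross-Prasad conjecture for unitary groups}, Int. Math. Res. Not. (2014)

[HT] M. Harris, R. Taylor: {\it The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, 2001

[II] A. Ichino, T. Ikeda: {\it On the periods of automorphic forms on special orthogonal groups and the Gross-Prasad conjecture}, Geom. Funct. Anal. 19 (2010)

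[JL] H. Jacquet, R. P. Langlands: {\it Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, 1970

[JPSS] H. Jacquet, I. Piatetski-Shapiro, J. Shalika: {\it Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983)

[JR] H. Jacquet, S. Rallis: {\it On the Gross-Prasad conjecture for unitary groups}, Clay Math. Proc. 13, 2011

[JS] H. Jacquet, J. Shalika: {\it On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981)

[KMSW] T. Kaletha, A. Minguez, S. W. Shin, P.-J. White: {\it Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731

[Ko] R. Kottwitz: {\it Tamagawa numbers}, Ann. of Math. 127 (1988)

[MS] R. Meyer, M. Solleveld: {\it Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010)

[Mok] C. P. Mok: {\it Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015)

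[Qu] D. Quillen: {\it Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978)

[Ra] D. Ramakrishnan: {\it A mild Tchebotarev theorem for $GL(n)$}, J. Number Theory 146 (2015)

[Ro] F. Rodier: {\it Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Lecture Notes in Math. 466, 1975

[SV] Y. Sakellaridis, A. Venkatesh: {\it Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017)

[Wa] J.-L. Waldspurger: {\it La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003)

[We] A. Weil: {\it Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964)

[Yu] Z. Yun: {\it The fundamental lemma of Jacquet and Rallis}, with an appendix by J. Gordon, Duke Math. J. 156 (2011)

[Zh1] W. Zhang: {\it Fourier transform and the global Gan-Gross-Prasad conjecture for unitary groups}, Ann. of Math. 180 (2014)

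[Zh2] W. Zhang: {\it Automorphic period and the central value of Rankin-Selberg $L$-function}, J. Amer. Math. Soc. 27 (2014)

[Zh3] W. Zhang: {\it On arithmetic fundamental lemmas}, Invent. Math. 188 (2012)

}
\end{document}
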